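\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Symp}{\operatorname{Sp}}
\let\eps=\varepsilon
\let\la=\lambda
\let\La=\Lambda
\let\vhi=\varphi
\let\tht=\theta
\let\es=\varnothing

\newtheorem{thm}{Theorem}[section]
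\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Jantzen sum formula for the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gow introduced a Jantzen filtration on the Steinberg module of a finite group
of Lie type in non-defining characteristic. We prove a sum formula for this
filtration for all types, twisted or not, and all primes. Its coefficients can
be read off from the character table and the power maps of the Weyl group. We
also obtain a product formula for the determinant of the Steinberg lattice, or
equivalently for the weighted number of spanning trees of the Tits building,
and we make both formulas explicit for the classical groups. The proof is
case-free.
\end{abstract}

\maketitle

\section{Introduction}

The Steinberg representation of a finite group of Lie type comes with a natural
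integral form, constructed by Steinberg \cite{St57}. Its reduction modulo a
prime $\ell$ is irreducible exactly when $\ell$ does not divide the index of a
Borel subgroup. To study the remaining primes, Gow \cite{Go03} defined a
filtration on the reduction, modelled on Jantzen's filtration of a Weyl module.
Much of the usefulness of Jantzen's filtration comes from its sum formula. Here
we find the sum formula for Gow's filtration.

Let $G$ be a finite reductive group in characteristic $p$, Suzuki and Ree
groups included. Let $B$ be a Borel subgroup and $(W,S)$ the Coxeter system of
the $BN$-pair, of rank $r=|S|\ge1$. The \emph{Steinberg lattice} $\La$ is the
sublattice of $\ZZ[G/B]$ spanned by the $G$-translates of
$\sum_{w\in W}(-1)^{l(w)}wB$. It inherits the bilinear form for which $G/B$ is
an orthonormal basis. Gow's filtration is
$$\La/\ell\La=\St_0\supseteq\St_1\supseteq\St_2\supseteq\cdots,$$
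where $\St_i$ is the image of $\{x\in\La\mid(x,\La)\subseteq\ell^i\ZZ\}$.

The module $\St_0$ has a simple socle \cite{Ti86}, but its composition factors
are hard to determine; see the discussion in \cite{Ge17a,Ge17b}. Precise
information is available in the following situations.
\begin{itemize}
\item For $\GL_n(q)$ the filtration was analysed by Szechtman \cite{Sz08} and
 Geck \cite{Ge17a}, and there is the sum formula of James and Mathas
 \cite{JM97} for the $q$-Schur algebra. Mautner \cite{Ma26} has recently shown
 that Gow's form for $\GL_n(q)$ is, up to a scalar, inverse to the form on the
 flag space of a matroid. Determinants of such forms were computed in
 \cite{BV97}.
\item For classical groups at linear primes, Geck \cite{Ge17a} determined the
 composition length of $\St_0$.
\item For $r=2$, the lattice $\La$ is the cycle lattice of a generalised
 polygon, so its determinant is given by the matrix-tree theorem.
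\end{itemize}
To our knowledge, neither a general sum formula nor the determinant of $\La$
was known for any series of rank $r\ge3$ other than the linear groups.

To state our results, fix a power $q$ of $p$ such that $|BsB:B|=q^{L(s)}$ with
integers $L(s)\ge1$, and extend $L$ to all reflections by conjugation. For
$\chi\in\Irr(W)$ let $\rho_\chi$ be the corresponding unipotent principal
series character. Thus $\rho_1=1_G$, and the sign character $\eps$ labels the
Steinberg character. Let $\psi^k(w)$ be the trace of $w^k$ in the reflection
representation of $W$. Put
\begin{equation}   \label{eq:tau}
 n_\chi:=\sum_tL(t)\Big(1+\frac{\chi(t)}{\chi(1)}\Big),\qquad
 \tau_\chi(v):=\prod_{k=1}^{2n_\chi}
 \big(1-e^{\pi\ii k/n_\chi}v\big)^{\langle\chi\eps,\psi^k\rangle},
\end{equation}
where $t$ runs over the reflections of $W$. Here $n_\chi$ is an integer, which
is positive unless $\chi=\eps$, and $\tau_\eps=1$. We identify
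$\overline\QQ_\ell$ with $\CC$ and write $\nu$ for its valuation, with
$\nu(\ell)=1$. Brauer characters are denoted by $\ch$, and $\rho^\circ$ is the
restriction of $\rho$ to the $\ell$-regular elements.

\begin{thm}   \label{thm:sum}
 For every finite reductive group $G$ and every prime $\ell$,
 $$\sum_{i\ge1}\ch\St_i
   =\sum_{\chi\in\Irr(W)}\nu\big(\tau_\chi(\sqrt q)\big)\,\rho_\chi^\circ .$$
\end{thm}

The same rational functions count trees. A \emph{spanning tree} of the Tits
building of $G$ is a subcomplex which is obtained by deleting some open
chambers and has vanishing reduced rational homology. Following Kalai
\cite{Ka83}, such trees are weighted by the square of the order of their
homology.

\begin{thm}   \label{thm:det}
 The Gram determinant of the Steinberg lattice is
 $$\det\La=\prod_{\chi\in\Irr(W)}\tau_\chi(\sqrt q)^{\rho_\chi(1)}
   =\sum_T|\tilde H_{r-2}(T,\ZZ)|^2,$$
 where $T$ runs over the spanning trees of the Tits building of $G$.
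\end{thm}

Like Jantzen's formula, Theorem~\ref{thm:sum} does not in general separate the
individual layers. It also leaves open the composition factors of the top layer
$\St_0/\St_1$. It does give linear inequalities for every column of the
decomposition matrix of $G$, see Corollary~\ref{cor:ineq}.

We proceed in three steps. In Section~\ref{sec:tor} we attach a torsion
invariant to modules of the Iwahori--Hecke algebra and reduce
Theorems~\ref{thm:sum} and~\ref{thm:det} to its computation. In
Section~\ref{sec:twist} we express the orders of its zeros and poles through a
sheaf on the orbit space of $W$, and evaluate them by means of the full twist.
Section~\ref{sec:class} contains the explicit formulas for classical groups.

\section{Torsion of Hecke algebra modules}   \label{sec:tor}

\subsection{Iwahori--Hecke algebras}
Let $(W,S)$ be any finite Coxeter system of rank $r$, and let
$L:S\to\ZZ_{>0}$ be constant on conjugate generators. Let $\cH$ be the
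Iwahori--Hecke algebra over $\CC[v]$, with standard basis $(T_w)$ and relations
$(T_s-q_s)(T_s+1)=0$, where $q_s=v^{2L(s)}$. Put $K:=\CC(v)$. We use the
following standard facts.
\begin{itemize}
\item The algebra $K\cH$ is split semisimple. Its simple modules have
 $\CC[v]$-free forms $E_\chi$, $\chi\in\Irr(W)$, such that the specialisation
 $E_\chi(1)$ at $v=1$ affords $\chi$ (see \cite[Thms~8.1.7 and~9.3.5]{GP} and
 \cite[\S1.2]{GJ11}).
\item The \emph{full twist} $T_{w_0}^2$, where $w_0$ is the longest element,
 acts on $E_\chi$ by the scalar $v^{2n_\chi}$ (Springer, see
 \cite[Thm~9.2.2]{GP}).
\item All simple modules of the specialisation of $\cH$ at $v=0$ have
 dimension~$1$ \cite{No79}.
\end{itemize}
For $J\subseteq S$ put $x_J:=\sum_{w\in W_J}T_w$. Then $T_sx_J=x_JT_s=q_sx_J$
for $s\in J$, and $x_J^2=P_Jx_J$, where the Poincar\'e polynomial $P_J$ has
non-negative coefficients and constant term~$1$. For $J'\subseteq J$ we have
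\begin{equation}   \label{eq:coset}
 x_J=x_{J'}\sum_wT_w=\Big(\sum_wT_{w^{-1}}\Big)x_{J'},
\end{equation}
where $w$ runs over the elements of $W_J$ which are minimal in $W_{J'}w$.

\subsection{Two differentials}
Order $S$, and for $s\in J$ put $[J:s]:=(-1)^{|\{s'\in J\mid s'<s\}|}$. Let $E$
be a module for a specialisation of $\cH$. Define
$$C_i(E):=\bigoplus_{|J|=i}x_JE\qquad(0\le i\le r).$$
Let $d:C_i\to C_{i-1}$ be the sum of the inclusions
$x_JE\subseteq x_{J\setminus s}E$ with signs $[J:s]$. Let
$\partial:C_{i-1}\to C_i$ be the sum of the maps
$x_{J\setminus s}e\mapsto x_Je$ with the same signs. Both are well defined by
\eqref{eq:coset}, and $d^2=\partial^2=0$. Write $\Delta_i$ for the endomorphism
$d\partial+\partial d$ of $C_i(E)$. If $E$ is finite-dimensional over a field
and $\Delta_i$ is invertible for all $i\ge1$, we define the \emph{torsion}
$$\tor(E):=\prod_{i=1}^r(\det\Delta_i)^{(-1)^{i-1}i}.$$
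It is multiplicative on direct sums. Products of this shape go back to Ray and
Singer \cite{RS71}; for their role in tree enumeration see \cite{DKM09}.

If $v_0\ge0$ is real, then the $x_J/P_J$ are idempotents defined over the local
ring of $v_0$. Hence the $C_i$ and the $\det\Delta_i$ commute with
specialisation at $v_0$.

\begin{lem}   \label{lem:zero}
 Let $E$ be a finite-dimensional $K\cH$-module. Then $\Delta_i$ is invertible
 for $i\ge1$, and $\tor(E)\in K$ is regular at $v=0$ with value~$1$. If
 $E=KE_\chi$ with $\chi\ne\eps$, then $\Delta_0$ is invertible as well.
\end{lem}

\begin{proof}
Choose a $\CC[v]$-form of $E$ and specialise it at $v=0$. There the $x_J$ are
idempotents, so the functors $C_i$ are exact. It is therefore enough to show
that a simple module at $v=0$ has invertible $\Delta_i$ for $i\ge1$ and
torsion~$1$. On such a module, $T_s$ acts by $0$ for $s$ in some subset
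$D\subseteq S$ and by $-1$ otherwise. So $x_J$ acts by $1$ if $J\subseteq D$
and by $0$ otherwise. If $D=\es$ then $C_i=0$ for $i\ge1$. If $m:=|D|\ge1$,
then $d$ and $\partial$ are the boundary and coboundary of a simplex with $m$
vertices, and $\Delta_i$ is the scalar $m$. The torsion is $1$, because
$\sum_i(-1)^{i-1}i\binom mi=0$ for $m\ge2$.

At $v=1$ we have $\Delta_0=\sum_s(1+s)$. This is a sum of positive semidefinite
operators, and its kernel is the $\eps$-isotypic component. The last claim
follows.
\end{proof}

\begin{lem}   \label{lem:length}
 Let $\cH$ be specialised to a discrete valuation ring $R$ with normalised
 valuation $\ord$ and fraction field $F$. Let $E$ be a module, free of finite
 rank over $R$, such that $\Delta_i$ is invertible over $F$ for $i\ge1$. Write
 $C_i=C_i(E)$. Let $h_i$ and $h_i'$ be the lengths of the torsion submodules of
 $H_i(C,d)$ and $H^i(C,\partial)$. Put
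 $$Z_i:=C_i\cap F\,dC_{i+1},\qquad Z_i':=C_i\cap\ker\partial .$$
 Then $C_i/(Z_i+Z_i')$ has finite length $\kappa_i$, and
 $$\ord\tor(FE)=\kappa_0+\sum_{i=0}^r(-1)^i(h_i-h_i').$$
\end{lem}

\begin{proof}
The map $\Delta$ is null-homotopic for both differentials, so over $F$ both
complexes are exact in degrees $i\ge1$. In particular $Z_i=C_i\cap\ker d$ for
$i\ge1$.

We claim that $FC_i=FZ_i\oplus FZ_i'$. For $i\ge1$, the sum contains the image
of $\Delta_i$ and the intersection lies in its kernel. For $i=0$, note that
$\partial d$ agrees with $\Delta_1$ on $FZ_1'$ and so is bijective there. Thus
$\partial$ maps $FZ_0=d(FZ_1')$ bijectively onto $FZ_1'=\partial(FC_0)$, which
proves the claim.

Let $i\ge1$. Since $dC_i\cong C_i/Z_i$, the map $d:Z_i'\to Z_{i-1}$ is
injective with cokernel of length $\kappa_i+h_{i-1}$. Similarly,
$\partial:Z_{i-1}\to Z_i'$ is injective with cokernel of length
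$\kappa_{i-1}+h_i'$. So
$b_i:=\det(\partial d\,|\,Z_i')=\det(d\partial\,|\,Z_{i-1})$ satisfies
$$\ord b_i=\kappa_i+\kappa_{i-1}+h_{i-1}+h_i'.$$
We have $\det\Delta_i=b_ib_{i+1}$, with $b_{r+1}=1$, and hence
$\tor(FE)=\prod_{i=1}^rb_i^{(-1)^{i-1}}$. Now take the alternating sum and use
$\kappa_r=h_r=h_0'=0$.
\end{proof}

The following result will be proved in Section~\ref{sec:twist}.

\begin{thm}   \label{thm:tor}
 For every finite Coxeter group $W$, every $L$ as above and every
 $\chi\in\Irr(W)$ we have $\tor(KE_\chi)=\tau_\chi(v)$.
\end{thm}

\subsection{The Steinberg lattice}
We return to the group $G$ and put $M:=\ZZ[G/B]$. Let $T_s$ send a chamber to
the sum of the other chambers in its $s$-panel. This defines an action of the
Hecke algebra with $v=\sqrt q$, commuting with $G$, and
\begin{equation}   \label{eq:M}
 \CC M\cong\bigoplus_\chi\rho_\chi\otimes E_\chi(\sqrt q)
\end{equation}
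(see \cite[\S8.4]{GP}).

The characteristic functions of the $J$-residues form a basis of $x_JM$. In
these bases, and for suitable orientations, $(C(M),\partial)$ is the augmented
chain complex of the Tits building, with $C_i$ in dimension $r-1-i$, and $d$ is
the transpose of $\partial$. By the Solomon--Tits theorem \cite{So69} the
building is homotopy equivalent to a wedge of $(r-1)$-spheres, with top
homology $\La$. Hence:
\begin{itemize}
\item both differentials are exact over $\ZZ$ in degrees $i\ge1$, and so
 $\Delta_i$ is positive definite for $i\ge1$;
\item the kernel of $\partial$ on $C_0=M$ is $\La$, and $M/dC_1$ is
 torsion-free, so that $dC_1=\La^\perp$.
\end{itemize}
As $M$ is unimodular and $\La$ is a direct summand of the abelian group $M$,
the orthogonal projection maps $M$ onto the dual lattice $\La^\#$. Therefore
\begin{equation}   \label{eq:A}
 A:=\La^\#/\La\cong M/(dC_1+\La).
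\end{equation}
Moreover, $\Delta_i$ is invertible on $C_i(E_\chi(\sqrt q))$ for $i\ge1$. So
Theorem~\ref{thm:tor} specialises to
$\tor(E_\chi(\sqrt q))=\tau_\chi(\sqrt q)$.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $A[m]$ be the subgroup of $A$ killed by $m$. The map $x\mapsto x/\ell^i$
induces a $G$-isomorphism
\begin{equation}   \label{eq:layer}
 \St_i\cong A[\ell^i]/A[\ell^{i-1}]\qquad(i\ge1).
\end{equation}
Let $R$ be the ring of integers of a sufficiently large finite extension $F$
of $\QQ_\ell$, of ramification index $e$, so that $\ord=e\nu$. Let $\vhi$ be an
irreducible Brauer character of $G$, let $f\in RG$ be a corresponding primitive
idempotent, and let $d_{\chi,\vhi}$ be the multiplicity of $\vhi$ in
$\rho_\chi^\circ$.

Apply Lemma~\ref{lem:length} to $E=f(R\otimes M)$. Here $C(E)$ is a direct
summand of $R\otimes C(M)$, so all $h_i$ and $h_i'$ vanish. By \eqref{eq:A},
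$\kappa_0$ is the length of $f(R\otimes A)$. By \eqref{eq:layer} this is $e$
times the multiplicity of $\vhi$ in $\sum_{i\ge1}\ch\St_i$. On the other hand,
$f$ has rank $d_{\chi,\vhi}$ in the representation $\rho_\chi$, so \eqref{eq:M}
gives $\tor(FE)=\prod_\chi\tau_\chi(\sqrt q)^{d_{\chi,\vhi}}$. Thus $\vhi$ has
the same multiplicity on both sides of the asserted formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:length} for $\ZZ_\ell\otimes M$, the positive rational
numbers $\det\La=|A|$ and $\tor(\QQ M)$ have the same valuation at every prime.
The first equality now follows from \eqref{eq:M}.

If $T$ is obtained by deleting a set $X$ of open chambers, there is an exact
sequence
$$0\to\tilde H_{r-1}(T,\ZZ)\to\La\to\ZZ^X\to\tilde H_{r-2}(T,\ZZ)\to0,$$
and the lower reduced homology of $T$ vanishes. So the spanning trees
correspond to the non-zero maximal minors of the inclusion $\La\subseteq M$,
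and the minor for $T$ is $\pm|\tilde H_{r-2}(T,\ZZ)|$. The Cauchy--Binet
formula gives the second equality.
\end{proof}

\begin{cor}   \label{cor:ineq}
 For every irreducible Brauer character $\vhi$ of $G$,
 $$0\le\sum_\chi\nu\big(\tau_\chi(\sqrt q)\big)\,d_{\chi,\vhi}
   \le\nu(|G:B|)\,d_{\eps,\vhi}.$$
 If $\ell^2$ does not divide $|G:B|$, then the right hand side in
 Theorem~\ref{thm:sum} is the Brauer character of the radical $\St_1$ of the
 form on $\La/\ell\La$.
\end{cor}

\begin{proof}
Put $q_w:=|BwB:B|$. The operator $\sum_w(-1)^{l(w)}(q_{w_0}/q_w)T_w$ maps $M$
into $\La$, kills $dC_1$, and acts on $\La$ as $|G:B|$. Hence $|G:B|$ kills
$A$, and \eqref{eq:layer} shows that $\St_i=0$ for $i>\nu(|G:B|)$. Now apply
Theorem~\ref{thm:sum}.
\end{proof}

\section{Torsion and the full twist}   \label{sec:twist}

We now prove Theorem~\ref{thm:tor}. For $\chi=\eps$ both sides are $1$, so we
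assume $\chi\ne\eps$. Put $n:=n_\chi>0$ and $\tht:=\chi\eps$. Fix
$v_0\in\CC^\times$, let $R\subset K$ be its local ring, with valuation $\ord$,
and put $E:=R\otimes E_\chi$. For $I\subseteq S$ let
$$E^I:=\{e\in E\mid T_se=-e\text{ for all }s\in I\}.$$
Note that $E^S=0$. For a bounded complex $\cK$ of $R$-modules with cohomology
of finite length we write
$\eu(\cK):=\sum_i(-1)^i\operatorname{length}H^i(\cK)$. This is additive in
short exact sequences of complexes.

\subsection{A sheaf on the orbit space}   \label{subsec:sheaf}
Let $V$ be the real reflection representation of $W$, with simple roots
$\alpha_s\in V^*$. Let $F_J$ be the face of the fundamental chamber on which
$\alpha_s=0$ for $s\in J$ and $\alpha_s>0$ for $s\notin J$. For
$I\subseteq J\subseteq S$ put
$$X_{I,J}:=\{x+\ii y\in V_\CC\mid y\in F_J,\ \alpha_s(x)=0\ (s\in I),\
  \alpha_s(x)>0\ (s\in J\setminus I)\}.$$
This is a relatively open convex cone of dimension $2r-|I|-|J|$, all of whose
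points have stabiliser $W_I$. Each $W$-orbit in $V_\CC$ meets the union of the
$X_{I,J}$ exactly once. The $W$-translates of these cones form the cell
decomposition of Bj\"orner and Ziegler \cite{BZ92}. We abbreviate
$X:=X_{\es,\es}$; every $X_{I,J}$ lies in its closure.

Let $\varpi:V_\CC\to Y:=V_\CC/W$ be the projection, and let
$\iota:Y^\circ\to Y$ be the inclusion of the set of regular orbits. A path from
$X$ to $sX$ across the cell $X_{\es,\{s\}}$ defines an element $\sigma_s$ of the
fundamental group of $Y^\circ$, based in the contractible set $\varpi(X)$. By
Brieskorn \cite{Br71}, this group is presented by the generators $\sigma_s$ and
the braid relations. So there is a local system $\cE$ on $Y^\circ$ with fibre
$E$ over $\varpi(X)$ whose transport along $\sigma_s$ is $-T_s$. We consider
the (underived) direct image
$$\cF:=\iota_*\cE.$$

Let $D$ be a small ball around a point of $X_{I,J}$. By Brieskorn's theorem for
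$W_I$, the fundamental group of $\varpi(D)\cap Y^\circ$, based in
$\varpi(D\cap X)$, is generated by loops representing the $\sigma_s$ with
$s\in I$. So restriction to $D\cap X$ identifies the stalk with $E^I$. Thus
$\varpi^*\cF$ is constant on $X_{I,J}$ with value $E^I$, and the generisation
maps between these cells are inclusions. The same description shows that $\cF$
is constructible for the stratification of $Y$ by orbit types.

\begin{lem}   \label{lem:transport}
 \leavevmode
 \begin{enumerate}
  \item[\rm(a)] Let $w\in W_J$. The transport from $wX$ to $X$ inside a small
   ball around a point of $wX_{\es,J}$ is $(-1)^{l(w)}T_w$.
  \item[\rm(b)] For regular $z\in V_\CC$, the transport along the loop
   $t\mapsto e^{-2\pi\ii t}z$, $0\le t\le1$, is the scalar $v^{2n}$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Let $w=s_1\cdots s_l$ be reduced and $w_j:=s_1\cdots s_j$. Keep the real
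part $x$ fixed and move the imaginary part through the chambers
$w_lF_\es,\ldots,w_1F_\es,F_\es$. Each wall that is crossed belongs to $W_J$,
and we leave the side containing $x$. So the step from $w_jX$ to $w_js_jX$
crosses $w_jX_{\es,\{s_j\}}$ and has transport $-T_{s_j}$.

(b) Let $z=\ii y$ with $y\in F_\es$. Each half of the loop is a $W$-translate
of a path from $w_0X$ to $X$ through $w_0X_{\es,S}$. By (a) the transport is
$T_{w_0}^2=v^{2n}$. The general case follows as the regular set is connected.
\end{proof}

\subsection{Counting by cells}

\begin{prop}   \label{prop:cells}
 The cohomology $H_c^*(Y,\cF)$ has finite length, and
 $$\eu R\Gamma_c(Y,\cF)=\ord\tor(KE_\chi).$$
\end{prop}

\begin{proof}
\emph{Step 1: the cellular complex.}
As $|W|$ is invertible in $R$, we have
$H_c^*(Y,\cF)=H_c^*(V_\CC,\varpi^*\cF)^W$. This is computed by the
$W$-invariant cellular cochains, that is, by a complex
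$$\cK=\bigoplus_{I\subseteq J}\cK_{I,J},\qquad
  \cK_{I,J}=E^I\text{ in degree }2r-|I|-|J|.$$
Orient the spans of the $F_J$ so that $F_J$ and $F_{J\setminus s}$ have
incidence number $[J:s]$. Give $X_{I,J}$ the product orientation, imaginary
part first, and transport it by $W$.

The cells of codimension~$1$ in the closure of $X_{I,J}$ are of two kinds. They
are the $X_{I\cup s,J}$ with $s\in J\setminus I$, and certain translates of
cells $X_{I',J\cup s}$ with $s\notin J$ and $|I'|=|I|$. Accordingly the
differential is $\delta'+\delta''$. Here $\delta'$ consists of the inclusions
$\cK_{I,J}\to\cK_{I\setminus s,J}$ with signs $(-1)^{r-|J|}[I:s]$, while
$\delta''$ preserves $|I|$ and lowers $|J|$ by one.

We need $\delta''$ only for $I=\es$, where it is the differential of Salvetti
\cite{Sa94}. The translates of $X_{\es,J}$ in the closure of
$X_{\es,J\setminus s}$ are the $wX_{\es,J}$ with $w\in W_J$ minimal in
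$W_{J\setminus s}w$. Such a $w$ fixes $F_J$ pointwise and changes the
orientation of the real part by $(-1)^{l(w)}$. By
Lemma~\ref{lem:transport}(a), the component
$\cK_{\es,J}\to\cK_{\es,J\setminus s}$ is therefore
\begin{equation}   \label{eq:Sal}
 [J:s]\sum_wT_w,
\end{equation}
with $w$ running over these minimal elements.

\emph{Step 2: the columns.}
For $J\subseteq S$ let $\cD_J$ be the complex
$$0\to E^J\to\cdots\to\bigoplus_{s\in J}E^{\{s\}}\to E
  \xrightarrow{\ x_J\ }x_JE\to0,$$
with $E^I$ in degree $-|I|$ and the inclusions taken with signs $[I:s]$. We
claim that it is exact over $K$. Let $E^\dagger$ be the twist of $KE$ by the
automorphism $T_s\mapsto q_s-1-T_s$. Then $KE^I=x_IE^\dagger$, so exactness in
negative degrees follows from Lemma~\ref{lem:zero} for $W_J$. Further,
$KE^{\{s\}}=(T_s-q_s)KE$. The sum of these spaces over $s\in J$ is stable under
the $T_s$, $s\in J$, and $x_J$ acts on the quotient by $P_J\ne0$. So this sum
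is the kernel of $x_J$, and the claim holds.

\emph{Step 3: comparison with $d$.}
Place $C_i(E)$ in degree $2r-i$. Map $\cK_{\es,J}$ to $x_JE$ by $x_J$, and all
other $\cK_{I,J}$ to zero. By \eqref{eq:coset} and \eqref{eq:Sal} this is a
chain map $\cK\to(C(E),d)$. Its cone is filtered by $|J|$, with shifts of the
$\cD_J$ as subquotients. By Lemma~\ref{lem:zero}, both differentials on $C(E)$
are exact over $K$. So $\cK$ has cohomology of finite length, and
$$\eu(\cK)-\eu(C(E),d)=\sum_J(-1)^{|J|}\eu(\cD_J).$$

\emph{Step 4: comparison with $\partial$.}
Form a second complex $\cK'$ with the same terms $\cK'_{I,J}=E^I$, now in
degree $|J|-|I|$. Its differential is the sum of $\delta'$ and the identity
maps $\cK'_{I,J}\to\cK'_{I,J\cup s}$ with signs $[J\cup s:s]$. For fixed
$I\ne S$ the latter maps form an exact complex, and $E^S=0$. So $\cK'$ is
exact. The maps $x_J$ define a chain map $\cK'\to(C(E),\partial)$, and as before
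$$-\eu(C(E),\partial)=\sum_J(-1)^{|J|}\eu(\cD_J).$$

Together, Steps~3 and~4 give $\eu(\cK)=\eu(C(E),d)-\eu(C(E),\partial)$. This
equals $\ord\tor(KE_\chi)$ by Lemma~\ref{lem:length}, in which $\kappa_0=0$
since $Z_0=C_0$.
\end{proof}

\subsection{Counting by lines}
We now compute the same number along the complex lines through the origin.
Denef and Loeser \cite{DL95} used this method for the monodromy of the
discriminant. As in Brou\'e--Michel \cite{BM97}, the eigenvalues of a root of
the full twist are found by specialising to the group algebra.

\begin{prop}   \label{prop:lines}
 Write $v_0=e^{\pi\ii k/n}$ with $k\in\CC$. Then
 $$\eu R\Gamma_c(Y,\cF)=\begin{cases}
   \langle\tht,\psi^k\rangle& \text{if $k\in\ZZ$},\\
   0& \text{otherwise}.\end{cases}$$
\end{prop}

\begin{proof}
The stalk of $\cF$ at the origin is $E^S=0$, so we may remove the origin.
Consider the morphism $h:Y\setminus\{0\}\to\PP(V_\CC)/W$.

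For $z\ne0$ let $W_z$ be the stabiliser of $z$, and $W_{[z]}$ the stabiliser of
the line $\CC z$. The latter acts on the line by a character $\la_z$ with
kernel $W_z$, of order $a$ say. The fibre of $h$ through $\varpi(z)$ is
isomorphic to $\CC^\times$, with fundamental group generated by the image of
$t\mapsto e^{-2\pi\ii t/a}z$, $0\le t\le1$. The sheaf $\cF$ is a local system
of free $R$-modules on this fibre. Its monodromy $g$ is induced by transport in
$\cE$ along nearby lines, so $g^a=v^{2n}$ by Lemma~\ref{lem:transport}(b). As
$n>0$, the map $1-g$ is injective. Hence the compactly supported cohomology of
the fibre is the cokernel of $1-g$, placed in degree~$2$. Its length is
$\ord\det(1-g)$.

The characteristic polynomial of $g$ has coefficients in $K$ and does not
depend on $v_0$. So we may determine it near $v=1$. There $E^I$ is the image of
an idempotent, and its formation commutes with specialisation. At $v=1$ the
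sheaf $\cF$ becomes the sheaf of $W$-equivariant locally constant functions on
$V_\CC$ with values in a module $U$ affording $\tht$. Thus $g$ specialises to
the action of $w^{-1}$ on $U^{W_z}$, where $w\in W_{[z]}$ satisfies
$\la_z(w)=e^{-2\pi\ii/a}$. Put $v=e^{\pi\ii u/n}$. Since $g^a=e^{2\pi\ii u}$, it
follows that
$$\det(1-g)=\prod_\omega\big(1-\omega\,e^{2\pi\ii u/a}\big),$$
where $\omega$ runs over the eigenvalues of $w^{-1}$ on $U^{W_z}$, with
multiplicities. This holds near $u=0$, and hence for all $u$ by analytic
continuation.

A factor vanishes at $u=k$ exactly when $k\in\ZZ$ and
$\omega=e^{-2\pi\ii k/a}$, and the zero is then simple. So if $k\notin\ZZ$,
then $Rh_!\cF=0$ and we are done. If $k\in\ZZ$, the length for the fibre
through $\varpi(z)$ is the multiplicity of $\la_z^{-k}$ in the restriction of
$\tht$ to $W_{[z]}$, namely
$$m(z)=\frac1{|W_{[z]}|}\sum_{w\in W_{[z]}}\tht(w)\la_z(w)^k.$$

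By base change, $Rh_!\cF$ is a sheaf placed in degree~$2$ with stalks of length
$m(z)$. It is constructible \cite[\S4.1]{Di04}. Choosing a compatible
triangulation, we see that $\eu R\Gamma_c(Y,\cF)$ is the integral of $m$ over
$\PP(V_\CC)/W$ with respect to the Euler characteristic. The orbit of $[z]$ has
$|W:W_{[z]}|$ points, so this integral is
$$\frac1{|W|}\int_{\PP(V_\CC)}\ \sum_{w\in W_{[z]}}\tht(w)\la_z(w)^k
  =\frac1{|W|}\sum_{w\in W}\tht(w)\int_{\PP(V_\CC)^w}\la_z(w)^k.$$
The fixed set $\PP(V_\CC)^w$ is the disjoint union of the projective spaces of
the eigenspaces of $w$. The Euler characteristic of each is the dimension of
the eigenspace. So the last integral is $\psi^k(w)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
We have $\psi^{-k}=\psi^k$. So by Propositions~\ref{prop:cells}
and~\ref{prop:lines}, the rational function $\tor(KE_\chi)/\tau_\chi$ has no
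zeros or poles on $\CC^\times$. By Lemma~\ref{lem:zero} it takes the value $1$
at $v=0$. Hence it is equal to~$1$.
\end{proof}

\section{The sum formula in the classical types}   \label{sec:class}

We first rewrite \eqref{eq:tau}. Let $\chi\ne\eps$ and $\tht=\chi\eps$. The
left hand side in Proposition~\ref{prop:lines} depends only on $v_0$, so
$k\mapsto\langle\tht,\psi^k\rangle$ has period $2n_\chi$. Grouping factors
according to $k$ modulo $2n_\chi$, we get
\begin{equation}   \label{eq:N}
 \tau_\chi(\sqrt q)=\prod_{k=1}^N
 \big(1-e^{2\pi\ii k/N}q^{n_\chi/N}\big)^{\langle\tht,\psi^k\rangle}
\end{equation}
for every positive multiple $N$ of $2n_\chi$.

\subsection{Type $B_r$}
Let $W$ be the group of signed permutations of $r$ letters. Write $Q$ for the
parameter of the sign changes and $u$ for that of the transpositions. The pair
$(u,Q)$ is
\begin{itemize}
\item $(q,q)$ for $\Symp_{2r}(q)$ and $\SO_{2r+1}(q)$;
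\item $(q,q^2)$ for $\SO^-_{2r+2}(q)$;
\item $(q^2,q)$ for $\GU_{2r}(q)$, and $(q^2,q^3)$ for $\GU_{2r+1}(q)$.
\end{itemize}
We label $\Irr(W)$ by bipartitions as in \cite[\S5.5]{GP}, with $(r;\es)$ the
trivial character.

\begin{prop}   \label{prop:B}
 Let $W$ be of type $B_r$ and $\tht=\chi\eps$. Then
 $$\tau_\chi(\sqrt q)=\begin{cases}
  \Big(\dfrac{u^{a+c+1}-1}{u^{b+c}-1}\Big)^{(-1)^c}&
    \text{if $\tht=(a,b,1^c;\es)$, $a\ge b\ge1$, $c\ge0$},\\[2ex]
  (1+Qu^{a+c})^{(-1)^c}&
    \text{if $\tht=(a;b,1^c)$, $a\ge0$, $b\ge1$, $c\ge0$},\\[1ex]
  1& \text{otherwise}.\end{cases}$$
\end{prop}

\begin{proof}
We may assume $\tht\ne1$. If $w$ has $c_j^+$ positive and $c_j^-$ negative
cycles of length $j$, put $f_j(w):=j(c_j^++c_j^-)$ and
$g_j(w):=j(c_j^+-c_j^-)$. Then $\psi^k$ is the sum of the $f_j$ with
$k\equiv0\pmod{2j}$ and the $g_j$ with $k\equiv j\pmod{2j}$. So \eqref{eq:N},
with $N$ divisible by all $2j$, $j\le r$, yields
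\begin{equation}   \label{eq:fg}
 \tau_\chi(\sqrt q)=\prod_{j=1}^r
 \big(1-q^{n_\chi/2j}\big)^{\langle\tht,f_j\rangle}
 \big(1+q^{n_\chi/2j}\big)^{\langle\tht,g_j\rangle}.
\end{equation}

The function $f_j$ is inflated from the symmetric group, where it corresponds
to the symmetric function $p_jh_{r-j}$. By the Murnaghan--Nakayama rule its
non-trivial constituents are of the form $(a,b,1^c;\es)$. Such a character
occurs for exactly two values of $j$: with multiplicity $(-1)^c$ for $j=b+c$,
and with multiplicity $(-1)^{c+1}$ for $j=a+c+1$.

The function $g_j$ is induced from $W(B_{r-j})\times W(B_j)$, from the product
of the trivial character with $\sum_c(-1)^c(\es;j-c,1^c)$. Hence
$g_j=\sum_{c=0}^{j-1}(-1)^c(r-j;j-c,1^c)$.

Finally, on $\tht=(\la;\mu)$ the sum of the sign changes acts by
$|\la|-|\mu|$, and the sum of the other reflections by
$2\ct(\la)+2\ct(\mu)$, where $\ct$ is the sum of the contents. Thus
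$$q^{n_\chi/2}=Q^{|\mu|}\,u^{\binom r2-\ct(\la)-\ct(\mu)}.$$
This equals $u^{(b+c)(a+c+1)}$ in the first case of the statement and
$(Qu^{a+c})^{b+c}$ in the second. Now substitute into \eqref{eq:fg}.
\end{proof}

Table~\ref{tab:B3} lists the values for $r=3$. For $\Symp_6(2)$ it gives
$\det\La=3^{627}\,5^{141}\,7^{201}$. Here $|G:B|=3^4\cdot5\cdot7$, so the
radical $\St_1$ has dimension $141$ for $\ell=5$ and $201$ for $\ell=7$.

\begin{table}[htb]
\caption{The factors for type $B_3$}   \label{tab:B3}
$\begin{array}{c|c|c}
 \chi\eps& \tau_\chi(\sqrt q)& \rho_\chi(1)\text{ for }\Symp_6(2)\\
\hline
 (21;\es)& 1+u+u^2& 216\\
 (1^3;\es)& (1+u)/(1+u+u^2)& 15\\
 (2;1)& 1+Qu^2& 280\\
 (1;2)& 1+Qu& 168\\
 (1;1^2)& (1+Qu^2)^{-1}& 35\\
 (\es;3)& 1+Q& 120\\
 (\es;21)& (1+Qu)^{-1}& 27\\
 (\es;1^3)& 1+Qu^2& 1\\
\end{array}$
\smallskip

The two remaining characters have $\tau_\chi=1$.
\end{table}

\subsection{Types $A_r$ and $D_r$}
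Here we take $G$ to be split, with all parameters equal to $q$.

\begin{prop}   \label{prop:AD}
 Let $\chi\ne\eps$ and $\tht=\chi\eps$.
 \begin{enumerate}
  \item[\rm(a)] In type $A_r$ we have
   $\tau_\chi(\sqrt q)=\big((q^{a+c+1}-1)/(q^{b+c}-1)\big)^{(-1)^c}$ if
   $\tht=(a,b,1^c)$ with $a\ge b\ge1$, and $\tau_\chi=1$ otherwise.
  \item[\rm(b)] In type $D_r$, the number $\tau_\chi(\sqrt q)$ is the product
   of the values in Proposition~\ref{prop:B} at $(u,Q)=(q,1)$, taken over the
   irreducible characters of $W(B_r)$ lying above $\tht$.
 \end{enumerate}
\end{prop}

\begin{proof}
In type $A_r$ we have $\psi^k=\sum_{j\mid k}f_j-1$, so \eqref{eq:N} gives
$$\tau_\chi(\sqrt q)=\prod_j\big(1-q^{n_\chi/j}\big)^{\langle\tht,f_j\rangle}.$$
The multiplicities are as before, and $n_\chi=(b+c)(a+c+1)$ for
$\tht=(a,b,1^c)$.

In type $D_r$, formula \eqref{eq:fg} holds with $f_j$ and $g_j$ restricted to
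$W(D_r)$. The sum of the reflections of $W(D_r)$ acts by the same scalar on
$\tht$ and on any character of $W(B_r)$ above it. So (b) follows by Frobenius
reciprocity.
\end{proof}

\end{document}
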